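\documentclass[12pt]{amsproc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mom}[1]{\left\langle #1\right\rangle}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\title[Symmetric Group Invariants in Weyl Modules]
{Symmetric Group Invariants in Weyl Modules of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  The existence of non-zero $S_n$-invariant vectors in the Weyl module $W_\lambda(K^n)$, for large $n$, is studied for all partitions $\lambda$.
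  An explicit statistic of $\lambda$ is shown to give a necessary condition and a sufficient condition which differ only in an absolute constant.
  The same criterion holds for the positivity of stable Foulkes coefficients.
  For partitions with boundedly many parts greater than one, the asymptotically sharp threshold is obtained.
  Invariant vectors are shown to exist for all but an exponentially small proportion of partitions.
  Partitions with at most four rows are classified exactly.
  The exact problem for general partitions is proved to be NP-hard.
\end{abstract}
\maketitle

\section{Introduction}
We work over a field $K$ of characteristic zero.
The multiplicities studied here do not depend on $K$, so we take it to be the field of complex numbers.
For a partition $\lambda$, write $m_i$ for the number of parts equal to $i$, and $\nu$ for the partition formed by the parts that are at least $7$.
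Put
\[
  \delta=\delta(\lambda)=m_1+m_3-m_5.
\]
For $\vv\in\ZZ_{\geq0}^k$, let $D(\vv)$ be the largest number of distinct vectors in $\ZZ_{\geq 0}^k$ whose sum is at most $\vv$ in every coordinate.
The zero vector is allowed, and $D(\emptyset)=1$.
Thus $D(\vv)-1$ is the greatest length of a vector partition of $\vv$ into distinct parts.

\begin{definition}[Imbalance]
  \label{def:imbalance}
  The \emph{imbalance} $\theta(\lambda)$ is the largest of the four numbers
  \begin{align*}
    \theta_1&=\frac{|\delta|}{1+|\nu|+m_6}, &
    \theta_2&=\frac{-\delta}{1+|\nu|+m_2},\\
    \theta_3&=\frac{m_1-m_5}{1+|\nu|+m_3+m_4}, &
    \theta_4&=\frac{m_1-m_5}{D(\nu)+m_3+m_4+m_5+m_6}.
  \end{align*}
\end{definition}

The symmetric group $S_n$ acts on the Weyl module $W_\lambda(K^n)$ of $GL_n(K)$ through permutation matrices.
The dimension of $W_\lambda(K^n)^{S_n}$ is independent of $n$ for large $n$.
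Following Narayanan, Paul, Prasad and Srivastava \cite{NPPS}, we denote this stable restriction coefficient by $\mom{S_\lambda}$.
With $H=1+h_1+h_2+\dotsb$, Littlewood's formula \cite{Littlewood} says that $\dim W_\lambda(K^n)^{S_n}$ is the Hall inner product $(s_\lambda,h_n[H])$.
Hence
\begin{equation}
  \label{eq:littlewood}
  \mom{S_\lambda}=(s_\lambda,H[h_1+h_2+\dotsb]).
\end{equation}
Leaving out $h_1$ gives the \emph{stable Foulkes coefficient}
\[
  f_\lambda=(s_\lambda,H[h_2+h_3+\dotsb])\leq\mom{S_\lambda}.
\]
This is the coefficient of $s_{(mn-|\lambda|,\lambda)}$ in $h_n[h_m]$ for large $m$ and $n$ (see Bowman and Paget \cite{BP}, and Sarkar \cite{Sarkar}).

The problem of finding all $\lambda$ with $\mom{S_\lambda}>0$ was raised in \cite{NPPS}, and solved there for two rows, for two columns, and for hooks.
Subsequent work has also dealt with special shapes.
Multiplicities for hooks were interpreted combinatorially in \cite{NPPS2,Narayanan}.
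Lee \cite{Lee} found all restriction coefficients for partitions with at most three columns.
Most recently, Sarkar \cite{Sarkar} computed $f_\lambda$ for partitions with at most four columns.
By Pieri's rule, this also determines $\mom{S_\lambda}$ for those partitions.

The main result of this article (Theorem~\ref{thm:main}) places no restriction on the shape.
It says that there is an absolute constant $c>0$ such that, for every partition $\lambda$,
\[
  \theta(\lambda)\leq c\implies f_\lambda>0\implies\mom{S_\lambda}>0\implies\theta(\lambda)\leq 18.
\]
This is not an exact characterization, and our value of $c$ is very small.
However, no exact criterion can be tested in polynomial time unless $\mathrm P=\mathrm{NP}$.
Indeed, every Schur coefficient of a plethysm $e_n[h_m]$ is one of the numbers $\mom{S_\lambda}$ (Theorem~\ref{thm:plethysm}), so a theorem of Fischer and Ikenmeyer \cite{FI} makes their positivity NP-hard.

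We obtain sharper results for several large families.
If only the first $k$ parts of $\lambda$ exceed $1$, then for fixed $k$, invariant vectors disappear when the number of rows reaches $(1+o(1))D(\lambda_1,\dotsc,\lambda_k)$ (Theorem~\ref{thm:threshold}).
Hooks are the case $k=1$.
Among partitions with at most four rows, exactly eighteen have $\mom{S_\lambda}=0$, and the sufficient condition found for hooks in \cite{NPPS} is sufficient for every shape (Theorem~\ref{thm:exact}).
The proportion of partitions of $d$ with $\mom{S_\lambda}=0$ decays exponentially in $\sqrt d$ (Corollary~\ref{cor:almost-all}).

Some of our tools are borrowed.
Building highest weight vectors from small pieces is a standard way to prove positivity of plethysms; see, for example, B\"urgisser, Ikenmeyer and Panova \cite{BIP}.
Passing to conjugate partitions is central to \cite{Lee,Sarkar}.
Families of distinct monomials were used to constrain the constituents of plethysms by Paget and Wildon \cite{PW}, and in \cite{FI}.
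Lemma~\ref{lem:casimir} is a second moment estimate in the spirit of those used for spectrum estimation by O'Donnell and Wright \cite{OW}.

\section{Semigroups of Partitions}
\subsection{Sums and Unions}
Our notation for symmetric functions is that of \cite[Chapter~I]{Macdonald}, with square brackets for plethysm.
In particular, $\lambda+\mu$ is the row-wise sum, $\lambda\cup\mu=(\lambda'+\mu')'$ has the parts of both $\lambda$ and $\mu$, and $\omega s_\lambda=s_{\lambda'}$.
We use Littlewood's identity \cite[Example~I.5.5]{Macdonald}, which says that $H[h_2]$ is the sum of the $s_\lambda$ for which all parts of $\lambda$ are even.
Equivalently, the highest weights of $\Sym(\wedge^2K^m)$ are the partitions $(a,a,b,b,\dotsc)$ with at most $m$ parts.

For a set $J$ of positive integers, let $\cS(J)$ be the set of partitions $\lambda$ such that $s_\lambda$ occurs in $H[\sum_{j\in J}h_j]$.
Put
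\[
  \cS=\cS(\{1,2,3,\dotsc\}),\quad \cF=\cS(\{2,3,\dotsc\}),\quad \cE=\cS(\{2,4,6\}).
\]
Then $\cE\subset\cF\subset\cS$.
The sets $\cS$ and $\cF$ consist of the partitions with $\mom{S_\lambda}>0$ and $f_\lambda>0$ respectively.

The function $\omega(h_n[h_j])$ equals $h_n[e_j]$ for even $j$, and $e_n[e_j]$ for odd $j$ \cite[Example~I.8.1]{Macdonald}.
So a partition $\lambda$ with $\lambda_1\leq m$ lies in $\cS(J)$ if and only if $\lambda'$ is a highest weight of $GL_m(K)$ in $A\otimes B$, where
\begin{equation}
  \label{eq:AB}
  A=\Sym\Big(\bigoplus_{j\in J\text{ even}}\wedge^jK^m\Big),\qquad
  B=\bigwedge\Big(\bigoplus_{j\in J\text{ odd}}\wedge^jK^m\Big).
\end{equation}

\begin{lemma}
  \label{lem:semigroup}
  Let $\lambda\in\cS(J)$.
  \begin{enumerate}
  \item If $\mu\in\cS(J)$, then $\lambda+\mu\in\cS(J)$.
  \item If $\mu\in\cS(J\cap2\ZZ)$, then $\lambda\cup\mu\in\cS(J)$.
  \item If $I\cap J=\emptyset$, $\mu\in\cS(I)$, and $s_\pi$ occurs in $s_\lambda s_\mu$, then $\pi\in\cS(I\cup J)$.
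  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $m$ large.
  For (1), multiply highest weight vectors in the integral domain $\Sym(\bigoplus_{j\in J}\Sym^jK^m)$.
  For (2), multiply a highest weight vector of weight $\lambda'$ in $A\otimes B$ by one of weight $\mu'$ in $A$.
  The product is non-zero because $A\otimes B$ is free over the integral domain $A$.
  Part (3) follows from $H[F+G]=H[F]H[G]$.
\end{proof}

By (2), to prove that a partition lies in $\cF$ or in $\cS$, we may first \emph{delete} any collection of its parts that forms an element of $\cE$.

\subsection{Removing the First Column}
The lower bound in the next lemma is a form of an identity of Newell \cite{Newell}.

\begin{lemma}
  \label{lem:column}
  Let $\lambda=\rho+(1^L)$, where $\rho$ has at most $L$ parts.
  Let $F=\sum_{j\in J}h_j$ and $G=\sum_{j\in J}h_{j-1}$.
  Then
  \[
    (s_\rho,e_L[G])\leq(s_\lambda,H[F])\leq(s_\rho,e_L[G]\,H[F]).
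  \]
\end{lemma}
\begin{proof}
  Let $e_L^\perp$ be the adjoint of multiplication by $e_L$.
  For every symmetric function $g$, we have $g[X-z]=\sum_L(-z)^Le_L^\perp g$.
  Since $F[X-z]=F-zG$, it follows that
  \[
    e_L^\perp h_N[F]=e_L[G]\,h_{N-L}[F].
  \]
  By Pieri's rule, $e_Ls_\rho$ is the sum of $s_\lambda$ and Schur functions with more than $L$ rows.
  Pairing it with $H[F]$ gives the upper bound.
  No Schur function with more than $L$ rows occurs in $h_L[F]$, so $(s_\lambda,h_L[F])=(s_\rho,e_L[G])$.
  This gives the lower bound.
\end{proof}

\begin{corollary}
  \label{cor:distinct}
  If $\lambda\in\cS$ has $\ell$ parts, then $\ell\leq D(\lambda_1-1,\dotsc,\lambda_\ell-1)$.
\end{corollary}
\begin{proof}
  Put $\rho=\lambda-(1^\ell)$.
  By Lemma~\ref{lem:column}, the monomial $x^\rho$ occurs in $e_\ell[H]\,H[H-1]$.
  So it is divisible by a product of $\ell$ distinct monomials.
\end{proof}

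The function $D$ is weakly increasing in each coordinate.
Counting separately the vectors with a non-zero coordinate beyond the $k$th gives
\begin{equation}
  \label{eq:D-tail}
  D(\vv)\leq D(v_1,\dotsc,v_k)+\sum_{i>k}v_i.
\end{equation}

\subsection{Pairing Odd Parts}
\begin{lemma}
  \label{lem:small}
  The set $\cE$ contains:
  \begin{enumerate}
  \item every partition whose parts are all even;
  \item every $(p,q)$ with $p\geq q$ both odd, other than $(1,1)$, $(3,1)$, $(3,3)$ and $(5,5)$;
  \item $(6,3,1)$, $(6,6,3,3)$, $(6,5,5,2)$ and $(6,6,4,1,1)$;
  \item every partition $(p,q,a,b)$ with $p\geq q\geq7$ of equal parity and $a,b\in\{1,3,5\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) is Littlewood's identity.
  We use Lemma~\ref{lem:semigroup} for the rest.

  By Pieri's rule, $s_{51}$ occurs in $s_2h_4$, both $s_{53}$ and $s_{71}$ occur in $s_4h_4$, and $s_{77}$ occurs in $s_{71}h_6$.
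  Every pair in (2) is the sum of $(5,1)$, $(5,3)$ or $(7,7)$ and a partition with even parts.

  For (3), note first that $s_{631}$ occurs in $s_{42}h_4$.
  Since $\wedge^4K^6=(\wedge^2K^6)^*\otimes\det$, the weight $(3,3,2,2,1,1)$ is a highest weight of $\Sym^3(\wedge^4K^6)$.
  So $(6,4,2)\in\cS(\{4\})$.
  Splitting skew diagrams into connected components gives
  \[
    s_{6633/642}=s_{6552/642}=s_2s_{31},\qquad s_{66411/642}=s_2s_2s_{11}.
  \]
  Both products contain $s_{42}$, and $(4,2)\in\cS(\{2\})$.

  In (4), if $p$ and $q$ are odd, take $(p,a)\cup(q,b)$.
  If they are even, we may assume that $p=q=8$.
  The cases $(a,b)=(5,1),(5,3)$ follow from (1) and (2).
  Also,
  \begin{gather*}
    (8,8,3,1)=(8)\cup\big((6,3,1)+(2)\big),\\
    (8,8,3,3)=(6,6,3,3)+(2^2),\qquad (8,8,5,5)=(6,6,3,3)+(2^4).
  \end{gather*}
  Finally, $s_{831}$ occurs in $s_{62}h_4$, and $s_{8811}$ occurs in $s_{831}h_6$.
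\end{proof}

The statistic $\delta$ makes sense for any vector of non-negative integers.
Call such a vector \emph{balanced} if $\delta=0$, or if $|\delta|=1$ and some entry is at least $6$.

\begin{theorem}
  \label{thm:pairing}
  If $\lambda$ has at least $|\delta|-1$ odd parts greater than $5$, then $\lambda\in\cS$.
  If $\lambda$ is balanced, then $\lambda\in\cS(\{2,3,4,6\})$.
\end{theorem}
\begin{proof}
  Pair parts equal to $5$ with parts equal to $1$ or $3$ for as long as possible.
  This leaves $|\delta|$ odd parts that are at most $5$.
  Pair as many of these as possible with odd parts greater than $5$.
  Then pair the remaining odd parts greater than $5$ with each other.
  All these pairs, and all even parts, lie in $\cE$.
  At most one odd part $p$ is unpaired, and $(p)\in\cS(\{1\})$.
  This proves the first assertion.

  Now let $\lambda$ be balanced.
  If $p\geq3$, then $(p)\in\cS(\{2,3\})$.
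  If $p=1$, then $\delta=1$ and $\lambda$ has no odd part greater than $5$, so it has an even part $q\geq6$.
  Delete everything except $(q,1)$.
  This lies in $\cS(\{2,3\})$, because $s_{(q,1)}$ occurs in $s_{q-2}h_3$.
\end{proof}

Write $\uu^+$ for the decreasing rearrangement of a vector $\uu$.
The Parthasarathy--Ranga Rao--Varadarajan conjecture, proved by Kumar \cite{Kumar} and Mathieu \cite{Mathieu}, says for $GL_\ell$ that $s_{(\uu+\vv)^+}$ occurs in $s_{\uu^+}s_{\vv^+}$ for all $\uu,\vv\in\ZZ_{\geq0}^\ell$.
Together with Theorem~\ref{thm:pairing} and Lemma~\ref{lem:semigroup}(3), it yields:

\begin{corollary}
  \label{cor:prv}
  Suppose that $\lambda=\uu+\vv$ with $\uu,\vv\in\ZZ_{\geq0}^\ell$, where $\vv$ is balanced and $\uu^+\in\cS(\{7,8,9,\dotsc\})$.
  Then $\lambda\in\cF$.
\end{corollary}

\section{Vector Partitions with Distinct Parts}
In this section, a part equal to $1$, $3$ or $5$ is called a \emph{small odd part}, and $b=m_1+m_3+m_5$ is the number of such parts of $\lambda$.

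\subsection{The Threshold for the Number of Rows}
\begin{theorem}
  \label{thm:threshold}
  Let $\lambda$ be a partition with $\ell$ parts.
  Let $k\geq1$ and $D=D(\lambda_1,\dotsc,\lambda_k)$, where $\lambda_i=0$ for $i>\ell$.
  \begin{enumerate}
  \item If $\lambda_{k+1}\leq1$ and $\ell>D$, then $\mom{S_\lambda}=0$.
  \item If $b\leq D-6(k^5D^2)^{1/3}$, then $f_\lambda>0$, and hence $\mom{S_\lambda}>0$.
  \end{enumerate}
\end{theorem}

Since $b\leq\ell$, the two bounds agree asymptotically whenever $k^5/D\to0$.
The proof rests on a lemma which turns a set of distinct monomials into a highest weight that is not much larger than their total weight.

\begin{lemma}
  \label{lem:casimir}
  Let $p_1\geq\dotsb\geq p_r>0$ and $q_1\geq\dotsb\geq q_r>0$ be real numbers.
  Let $\mathcal A\subset\ZZ_{\geq0}^r$ be a set of $L$ vectors, each with coordinate sum at least $6$.
  Suppose that, for every $i$,
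  \[
    \sum_{\alpha\in\mathcal A}\alpha_i\leq p_i\quad\text{and}\quad\max_{\alpha\in\mathcal A}\alpha_i+1\leq q_i.
  \]
  Then $e_L[h_6+h_7+\dotsb]$ contains a Schur function $s_\sigma$ with at most $r$ rows such that $\sigma_i\leq p_i+\sqrt{r^3p_iq_i}$ for every $i$.
\end{lemma}
\begin{proof}
  Give $K[x_1,\dotsc,x_r]$ the Hermitian inner product for which the vectors $\xi_\alpha=x^\alpha/\sqrt{\alpha_1!\dotsm\alpha_r!}$ are orthonormal.
  The operator $E_{jl}=x_j\,\partial/\partial x_l$ is adjoint to $E_{lj}$.
  Consider the unit vector
  \[
    v=\bigwedge_{\alpha\in\mathcal A}\xi_\alpha\in\wedge^L\Big(\bigoplus_{j\geq6}\Sym^jK^r\Big),
  \]
  which has weight $\gamma=\sum_{\alpha\in\mathcal A}\alpha$.
  For $j\neq l$, the Leibniz rule expresses $E_{jl}v$ as a sum of terms indexed by $\mathcal A$.
  These terms are orthogonal, since the term indexed by $\alpha$ is the only one from which $\xi_\alpha$ is missing.
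  Hence
  \begin{equation}
    \label{eq:norm}
    \|E_{jl}v\|^2\leq\sum_{\alpha\in\mathcal A}(\alpha_j+1)\alpha_l\leq q_jp_l.
  \end{equation}

  Let $G_i$ be the general linear group of the variables $x_i,\dotsc,x_r$.
  As these groups are nested, their isotypic projections are commuting orthogonal projections.
  They also preserve weight spaces.
  So $v$ is an orthogonal sum of non-zero vectors $v_T$ of weight $\gamma$, where $T=(\tau^1,\dotsc,\tau^r)$ and $v_T$ has type $\tau^i$ under $G_i$.

  Fix $i$, and put $n=r-i+1$ and $\beta=(\gamma_i,\dotsc,\gamma_r)^+$.
  Choose a total order $\prec$ on $\{i,\dotsc,r\}$ along which $\gamma$ is weakly decreasing.
  The Casimir operator of $G_i$ is
  \[
    \Omega=\sum_{j\geq i}E_{jj}^2+\sum_{j\prec l}(E_{jj}-E_{ll})+2\sum_{j\prec l}E_{lj}E_{jl}.
  \]
  It acts on vectors of type $\tau$ by $C(\tau)=\sum_{j=1}^n\tau_j(\tau_j+n+1-2j)$.
  Computing the inner product of $\Omega v$ with $v$ in two ways, and using \eqref{eq:norm}, gives
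  \begin{equation}
    \label{eq:casimir}
    \sum_T\|v_T\|^2\big(C(\tau^i)-C(\beta)\big)=2\sum_{j\prec l}\|E_{jl}v\|^2\leq r^2p_iq_i.
  \end{equation}
  Each $\tau=\tau^i$ in this sum dominates $\beta$, because $\beta$ is a weight of $W_\tau(K^n)$.
  We have
  \[
    C(\tau)-C(\beta)=\sum_j(\tau_j-\beta_j)^2+\sum_j(\tau_j-\beta_j)(2\beta_j+n+1-2j).
  \]
  The last sum is non-negative by summation by parts, as its second factor decreases with $j$.
  Since $\beta_1\leq p_i$, we get $C(\tau)-C(\beta)\geq\max(\tau_1-p_i,0)^2$.

  Now divide \eqref{eq:casimir} by $p_iq_i$ and sum over $i$.
  Since $\sum_T\|v_T\|^2=1$, some $T$ satisfies
  \[
    \sum_{i=1}^r\frac{\max(\tau^i_1-p_i,0)^2}{p_iq_i}\leq r^3.
  \]
  Take $\sigma=\tau^1$.
  The type $\tau^i$ occurs in the restriction of $W_\sigma(K^r)$ to $G_i$, so the interlacing branching rule gives $\sigma_i\leq\tau^i_1\leq p_i+\sqrt{r^3p_iq_i}$.
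\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
  Part (1) follows from Corollary~\ref{cor:distinct}.
  In (2) we may assume that $b\geq1$, since otherwise $\lambda$ is balanced.
  Put
  \[
    \epsilon=3(k^5/D)^{1/3},\qquad\eta=\epsilon^2/(14k^3).
  \]
  The hypothesis reads $b\leq(1-2\epsilon)D$, so $\epsilon<1/2$.

  Take $D$ distinct vectors with sum at most $(\lambda_1,\dotsc,\lambda_k)$.
  Discard those with $\alpha_i>\eta\lambda_i$ for some $i$; there are at most $k/\eta$ of them.
  Discard also those with coordinate sum at most $5$; there are at most $6k^5$ of them.
  Let $\mathcal B$ be the set that remains, and consider the polytope
  \[
    \Big\{t\in[0,1]^{\mathcal B}\;\Big|\;\sum_{\alpha}t_\alpha\alpha_i\leq(1-\epsilon)\lambda_i\text{ for }1\leq i\leq k\Big\}.
  \]
  It contains the point whose coordinates all equal $1-\epsilon$.
  So it has a vertex with $\sum t_\alpha\geq(1-\epsilon)|\mathcal B|$.
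  A vertex has at most $k$ non-integral coordinates.
  As $\epsilon D=27k^5\epsilon^{-2}$, the number of $\alpha$ with $t_\alpha=1$ is at least
  \[
    (1-\epsilon)D-14k^4\epsilon^{-2}-6k^5-k\geq(1-2\epsilon)D+k\geq b+k.
  \]

  Let $r$ be the number of $i\leq k$ with $\eta\lambda_i\geq1$.
  The vectors in $\mathcal B$ are non-zero and vanish beyond the $r$th coordinate, so $r\geq1$.
  Let $\mathcal A$ consist of $L=b+r$ vectors with $t_\alpha=1$.
  Apply Lemma~\ref{lem:casimir} with $p_i=(1-\epsilon)\lambda_i$ and $q_i=2\eta\lambda_i$.
  Since $\sqrt{r^3p_iq_i}\leq\epsilon\lambda_i/2$, the resulting partition $\sigma$ satisfies
  \[
    \lambda_i-\sigma_i\geq\epsilon\lambda_i/2\geq\epsilon/(2\eta)\geq7\quad\text{for }1\leq i\leq r.
  \]
  By Lemma~\ref{lem:column}, $\sigma+(1^L)\in\cS(\{7,8,\dotsc\})$.
  Let $\uu$ have the entry $\sigma_i+1$ in each position $i\leq r$, the entry $1$ in the position of each small odd part of $\lambda$, and zeros elsewhere.
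  Then $\uu^+=\sigma+(1^L)$, and no entry of $\lambda-\uu$ is negative or equal to $1$, $3$ or $5$.
  So $\lambda\in\cF$ by Corollary~\ref{cor:prv}.
\end{proof}

\subsection{Partitions with Many Rows}
At the cost of a constant factor, the dependence on $k$ can be removed from Theorem~\ref{thm:threshold}.

\begin{theorem}
  \label{thm:uniform}
  If $b\leq10^{-20}D(\nu)$, then $\lambda\in\cF$.
\end{theorem}

We first treat partitions with many boxes below the $k$th row.

\begin{lemma}
  \label{lem:many-rows}
  Let $k\geq12^3$.
  If $\sum_{i>k}\nu_i\geq k^5$ and $b\leq k^5/1200$, then $\lambda\in\cF$.
\end{lemma}
\begin{proof}
  For $r\geq2$, put $w(r)=\binom{r+6}6+7$ and $a(r)=\binom{r+6}7-r$.
  If $0\leq n\leq a(r)$, then $\wedge^{r+n}\Sym^7K^r$ is non-zero.
  Let $\sigma$ be one of its highest weights.
  The exponents of $x_1$ in all the monomials of degree $7$ add up to $\binom{r+6}6$, so $\sigma_1\leq w(r)-7$.
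  By Lemma~\ref{lem:column}, the partition
  \[
    \mu(r,n)=\sigma+(1^{r+n})
  \]
  lies in $\cS(\{8\})$.
  It consists of $r$ parts that are at most $w(r)-6$, followed by $n$ parts equal to $1$.
  Writing $N=\binom{r+6}6\geq28$, we have $a(r)=r(N-7)/7$ and $w(2r)\leq64N+7$.
  Therefore
  \begin{equation}
    \label{eq:capacity}
    r\,w(2r)\leq600\,a(r).
  \end{equation}

  Give the $i$th row of $\nu$ the \emph{mass} $\min(\nu_i,k^4)$.
  The total mass is at least $k^5$: use the first $k$ rows if $\nu_k\geq k^4$, and the other rows if not.
  Match the rows of mass less than $w(2)=35$ into pairs of equal parity, leaving out at most two.
  Give each pair \emph{capacity} $2$.
  For $r=2,4,8,\dotsc$, divide the rows with mass in $[w(r),w(2r))$ into groups of $r$ rows, leaving out fewer than $r$.
  Give each group capacity $a(r)$.

  Only values of $r$ with $r^6/720\leq k^4$ arise, and these satisfy $r\leq3k^{2/3}$.
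  So at most $6k^{2/3}\leq k/2$ rows are left out, and their mass is at most $k^5/2$.
  By \eqref{eq:capacity}, every pair or group has mass at most $600$ times its capacity.
  The total capacity is thus at least $k^5/1200\geq b$.

  Hence all but at most one of the small odd parts can be assigned so that each pair receives zero or two, and each group receives at most its capacity.
  By Lemma~\ref{lem:small}(4), delete each pair that receives two parts, together with those parts.
  The deleted rows of $\nu$ have total length at most $34b<k^5$, so some row of $\nu$ survives.
  For each group of $r$ rows that receives $n$ parts, subtract $\mu(r,n)$ from these $r+n$ rows.
  The union of the subtracted partitions lies in $\cS(\{8\})$ by Lemma~\ref{lem:semigroup}(2).
  Every surviving row of $\nu$ leaves an entry that is at least $6$, and at most one entry equal to $1$, $3$ or $5$ remains.
  So Corollary~\ref{cor:prv} applies.
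\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  We may assume that $b\geq1$, so that $D(\nu)\geq10^{20}$.
  Let $k=\lfloor(D(\nu)/3456)^{1/5}\rfloor$.
  Then $k\geq12^3$ and $k^5\geq D(\nu)/3500$.
  Put $D=D(\lambda_1,\dotsc,\lambda_k)$.
  If $D\geq D(\nu)/2$, then $D\geq12^3k^5$, so $D-6(k^5D^2)^{1/3}\geq D/2\geq b$, and Theorem~\ref{thm:threshold} applies.
  Otherwise, \eqref{eq:D-tail} gives $\sum_{i>k}\nu_i\geq D(\nu)/2\geq k^5$, and Lemma~\ref{lem:many-rows} applies.
\end{proof}

\begin{corollary}
  \label{cor:almost-all}
  There exists $\kappa>0$ such that, for all large $d$, the proportion of partitions $\lambda$ of $d$ with $f_\lambda=0$ is at most $e^{-\kappa\sqrt d}$.
  The same holds for the proportion with $\mom{S_\lambda}=0$.
\end{corollary}
\begin{proof}
  Let $d$ be large, and let $k=\lfloor(d/2)^{1/5}\rfloor$.
  If $\lambda\vdash d$ is not in $\cF$, then Lemma~\ref{lem:many-rows} shows that $b>d/3000$ or $\sum_{i>k}\nu_i<d/2$.
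  In both cases, $(\nu_{k+1},\nu_{k+2},\dotsc)$ has size at most $d'=\lfloor2999d/3000\rfloor$.
  This partition and the numbers $m_1,\dotsc,m_6,\nu_1,\dotsc,\nu_k$ determine $\lambda$.
  So there are at most $(d+1)^{k+7}p(d')$ such $\lambda$, where $p$ is the partition function.
  The result follows from $k\log d=o(\sqrt d)$ and the Hardy--Ramanujan estimate $\log p(d)\sim\pi\sqrt{2d/3}$.
\end{proof}

\section{Invariant Vectors for Arbitrary Partitions}
\subsection{The Main Theorem}
\begin{theorem}
  \label{thm:main}
  There is an absolute constant $c>0$ such that the following hold for every partition $\lambda$.
  \begin{enumerate}
  \item If $\theta(\lambda)>18$, then $\mom{S_\lambda}=f_\lambda=0$.
  \item If $\theta(\lambda)\leq c$, then $\mom{S_\lambda}\geq f_\lambda>0$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The proof gives $c=10^{-21}$, which has not been optimized.
  None of the four ratios in Definition~\ref{def:imbalance} can be omitted.
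  Along the $i$th of the families $(3^n)$, $(6^{n^2},5^n)$, $(6^{n^2},1^n)$ and $(N,1^{n^2})$ with $N=n^3$, the ratio $\theta_i$ tends to infinity, while the other three have non-positive upper limit.
\end{remark}

\subsection{The Necessary Condition}
Let $A_m$ and $B_m$ be the algebras in \eqref{eq:AB} when $J$ is the set of all positive integers.
Inequalities for the highest weights of $A_m$ extend to $\cS$ with a controlled error.

\begin{lemma}
  \label{lem:linear}
  Let $m\in\{5,6\}$.
  Let $\phi$ be a linear form on $\ZZ^m$ with coefficients $\pm1$, at most three of each sign, such that $\phi\leq0$ on the highest weights of $A_m$.
  Write $\lambda\in\cS$ as $\pi\cup\tau$, where $\pi$ consists of the parts greater than $m$.
  Then $\phi(\tau')\leq18+3|\pi|$.
\end{lemma}
\begin{proof}
  Since $s_\lambda$ occurs in $s_\pi s_\tau$, the product $s_\pi[X]s_\tau[Y]$ occurs in $s_\lambda[X+Y]$.
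  By \eqref{eq:littlewood}, it therefore occurs in
  \[
    H\big[H[X+Y]-1\big]=H\big[H[Y]-1\big]\sum_{N\geq0}h_N\big[(H[X]-1)H[Y]\big].
  \]
  Only terms with $N\leq|\pi|$ contribute in degree $|\pi|$ in $X$.
  A symmetric power is a summand of a tensor power, so $s_\tau$ occurs in $H[H-1]\,H^N$ for some $N\leq|\pi|$.
  Applying $\omega$, we see that $\tau'$ is a highest weight of $A_m\otimes B_m\otimes(\bigwedge K^m)^{\otimes N}$.
  Hence it is the sum of a highest weight of $A_m$, a weight of $B_m$, and $N$ weights of $\bigwedge K^m$.

  On weights of $\bigwedge K^m$, we have $\phi\leq3$.
  A weight of $B_m$ is a sum of indicator vectors of distinct subsets of $\{1,\dotsc,m\}$ of odd size.
  For $m=6$, the form $\phi$ takes the value $3$ on one such subset, the value $1$ on $3+9+3$ of them, and is negative on the others.
  So $\phi\leq18$ on the weights of $B_6$.
  The same bound follows for $m=5$ by extending $\phi$ to $\ZZ^6$.
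\end{proof}

\begin{lemma}
  \label{lem:cones}
  Every highest weight $y$ of $A_5$ satisfies $y_1+y_3=y_2+y_4+y_5$.
  Every highest weight $y$ of $A_6$ satisfies
  \[
    y_1+y_5+y_6\leq y_2+y_3+y_4,\qquad y_3+y_4+y_5\leq y_1+y_2+y_6.
  \]
\end{lemma}
\begin{proof}
  The highest weights of $\Sym(\wedge^2K^5)$ have the form $(a,a,b,b,0)$, and $\Sym^t(\wedge^4K^5)=(\Sym^tK^5)^*\otimes\det^t$.
  By Pieri's rule, a highest weight $y$ of their tensor product has $y_1=a+t$ and $y_3=b+t$.
  Since $|y|=2a+2b+4t$, the first assertion follows.

  Next, $A_6=\Sym(\wedge^2K^6)\otimes\Sym(\wedge^4K^6\oplus\wedge^6K^6)$.
  As $\wedge^4K^6=(\wedge^2K^6)^*\otimes\det$, the highest weights of both factors have the form $(a,a,b,b,d,d)$.
  We apply Horn's inequalities \cite[Theorems~11 and~12]{Fulton}.
  For $I=\{i_1<i_2<i_3\}$, write $s_I=s_{(i_3-3,i_2-2,i_1-1)}$.
  The inequalities say that if $s_y$ occurs in $s_\alpha s_\beta$, and $s_M$ occurs in $s_Is_J$, then
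  \[
    \sum_{i\in M}y_i\leq\sum_{i\in I}\alpha_i+\sum_{i\in J}\beta_i.
  \]
  Take $I=J=\{1,3,5\}$, so that $s_I=s_J=s_{21}$, and the right hand side is $|y|/2$.
  Both $s_{33}$ and $s_{222}$ occur in $s_{21}^2$.
  So we may take $M=\{1,5,6\}$ or $M=\{3,4,5\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
  Let $\lambda\in\cS$.
  In Lemma~\ref{lem:linear}, $\tau'_i=m_i+m_{i+1}+\dotsb+m_m$.
  The linear forms supplied by Lemma~\ref{lem:cones} therefore give
  \begin{align*}
    |\delta|&\leq18+3(|\nu|+6m_6),\\
    m_1-m_5-m_3-2m_4&\leq18+3|\nu|,\\
    -\delta-2m_2&\leq18+3|\nu|.
  \end{align*}
  So $\theta_1$, $\theta_3$ and $\theta_2$ are at most $18$.
  By Corollary~\ref{cor:distinct} and \eqref{eq:D-tail},
  \[
    m_1+\dotsb+m_6\leq D(\nu)+m_2+2m_3+3m_4+4m_5+5m_6.
  \]
  This gives $\theta_4\leq4$.
\end{proof}

\subsection{The Sufficient Condition}
By a \emph{block} we mean one of the partitions
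\[
  (3,1),\quad(3,3),\quad(5,5),\quad(4,1,1),\quad(6,1,1),\quad(5,1,1,1).
\]
The next lemma says that a bounded number of boxes of $\nu$ compensates for each block.

\begin{lemma}
  \label{lem:blocks}
  Suppose that $\lambda$ is the union of $\nu$, of $t\geq1$ blocks, and of a partition $\rho$ with $|\delta(\rho)|\leq1$.
  If $|\nu|\geq300t$, then $\lambda\in\cF$.
\end{lemma}
\begin{proof}
  Let $\tau$ be a union of $n$ blocks.
  We claim that
  \begin{equation}
    \label{eq:long-row}
    (N)\cup\tau\in\cS(\{8,10,\dotsc,18\})\quad\text{for some }N\leq60n+8.
  \end{equation}
  A block has size $2j$ with $j\leq5$, and dominates $(2^j)$.
  So its Schur function occurs in $h_2^j$.
  Its conjugate is thus a highest weight of the $\ZZ^5$-graded integral domain $\Sym((\wedge^2K^6)^{\oplus5})$, in a degree whose entries are all $0$ or $1$.
  Multiplying highest weight vectors shows that $s_\tau$ occurs in $\prod_{i=1}^5h_{n_i}[h_2]$ for some $n_1,\dotsc,n_5\leq n$.
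  Put
  \[
    G=\prod_{i=1}^5h_{n_i}[h_{8+2i}],\qquad M=\sum_{i=1}^5(6+2i)n_i\leq60n.
  \]
  For a single variable $x$, the function $h_{8+2i}[x+Y]$ contains $x^{6+2i}h_2[Y]$.
  Hence $G[x+Y]$ contains $x^Ms_\tau[Y]$, which means that $(G,h_Ms_\tau)>0$.
  Since $\tau_1\leq8$, the product $h_Ms_\tau$ is the skew Schur function of shape $((M+8)\cup\tau)/(8)$.
  So $s_{(M+8)\cup\tau}$ occurs in $h_8G$, proving \eqref{eq:long-row}.

  Give each part $p\geq74$ of $\nu$ the capacity $\lfloor(p-14)/60\rfloor$, which is at least $p/146$.
  Match the other parts of $\nu$ into pairs of equal parity, leaving out at most two, and give each pair capacity $1$.
  The total capacity is at least $|\nu|/146-1\geq t$.
  Distribute the blocks within these capacities.

  A pair together with its block lies in $\cE$.
  This follows from Lemma~\ref{lem:small}(4), after splitting off $(4)$, $(6)$ or $(5,1)$ in the case of the last three blocks.
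  Delete these pairs and their blocks.
  Since $146t<|\nu|$, some part of $\nu$ survives.
  For each part $p\geq74$ that receives $n\geq1$ blocks with union $\tau$, subtract the partition in \eqref{eq:long-row} from $(p)\cup\tau$.
  This leaves $p-N\geq6$ and zeros.
  The union of the subtracted partitions lies in $\cS(\{8,10,\dotsc,18\})$, and the remaining vector is balanced.
  So Corollary~\ref{cor:prv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  Let $\theta(\lambda)\leq c=10^{-21}$.
  If $|\delta|\leq1$, then $\theta_1\leq c$ forces $\lambda$ to be balanced, and Theorem~\ref{thm:pairing} applies.
  So assume that $t=\lfloor|\delta|/2\rfloor\geq1$.
  From $\theta_1\leq c$ we also get
  \begin{equation}
    \label{eq:sixes}
    m_6>|\delta|\geq2t\quad\text{whenever }|\nu|<300t.
  \end{equation}

  Suppose first that $\delta<0$.
  Pair each part $1$ or $3$ with a part $5$.
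  The other parts equal to $5$ form $t$ blocks $(5,5)$, with at most one left over.
  If $|\nu|\geq300t$, apply Lemma~\ref{lem:blocks}.
  If not, then $\theta_2\leq c$ gives $m_2\geq t$.
  By \eqref{eq:sixes}, we may delete $t$ copies of $(6,5,5,2)\in\cE$, and what remains is balanced.

  Now suppose that $\delta>0$, and put $u=m_1-m_5$.
  Pair each part $5$ with a part $1$ while these last, and with a part $3$ thereafter.
  There remain $\delta$ parts equal to $1$ or $3$.
  Form $t$ pairs from them, with as few pairs $(1,1)$ as possible.
  The number of pairs $(1,1)$ is
  \[
    g=\max\big(0,\lfloor(u-m_3)/2\rfloor\big).
  \]
  If $g>0$, then every part $5$ was paired with a part $1$.
  One of the following three cases holds.

  \emph{Case 1: $g>m_4+m_5+m_6$.}
  Then $u\geq m_3+2(m_4+m_5+m_6)$.
  So $\theta_4\leq c$ gives $u\leq c(D(\nu)+u)$, whence $u\leq2cD(\nu)$.
  It follows that
  \[
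    m_1+m_3+m_5=u+m_3+2m_5\leq2u\leq10^{-20}D(\nu),
  \]
  and Theorem~\ref{thm:uniform} applies.

  \emph{Case 2: $g\leq m_4+m_5+m_6$ and $|\nu|\geq300t$.}
  Complete each pair $(1,1)$ to a block, using a part $4$, a part $6$, or a pair $(5,1)$.
  The other $t-g$ pairs are already blocks, so Lemma~\ref{lem:blocks} applies.

  \emph{Case 3: $|\nu|<300t$.}
  If $g>0$, then $m_3<u$ and $2t\leq\delta=u+m_3<2u$.
  In that event, $\theta_3\leq c$ gives
  \[
    m_4\geq u/c-1-300u-u\geq g.
  \]
  By \eqref{eq:sixes}, the $t$ pairs can therefore be completed to disjoint copies of $(6,3,1)$, $(6,6,3,3)$ and $(6,6,4,1,1)$, with a part $6$ to spare.
  These lie in $\cE$, and deleting them leaves a balanced partition.
\end{proof}

\section{Exact Criteria and their Limits}
\subsection{Four Rows, or a Long First Row}
Sarkar's formula \cite{Sarkar} shows that a partition with $\lambda_1\leq4$ has $f_\lambda>0$ if and only if $m_3\leq1$ and $m_1\leq\min(1,m_4)$.
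By Pieri's rule, the elements of $\cS$ are obtained by adding horizontal strips to those of $\cF$.
Within four columns, adding such a strip raises $m_1$ and $m_3$ by at most one, and does not lower $m_4$.
Conversely, removing the last box of the first or third column lowers $m_1$ or $m_3$ by one.
So his result implies that, for $\lambda_1\leq4$,
\begin{equation}
  \label{eq:four-columns}
  \mom{S_\lambda}>0\iff m_3\leq2\text{ and }m_1\leq1+\min(1,m_4).
\end{equation}
This extends the two-column case of \cite{NPPS}.
The next theorem extends the other two cases.

\begin{theorem}
  \label{thm:exact}
  Let $\lambda$ be a partition with $\ell\geq1$ parts.
  \begin{enumerate}
  \item If $\ell\leq4$, then $\mom{S_\lambda}=0$ if and only if $\lambda$ is one of the eighteen partitions
    \begin{gather*}
      (1,1),\ (3,3,3),\ (2,2,1,1),\ (3,2,1,1),\ (3,3,1,1),\\
      (p,1,1)\text{ with }1\leq p\leq3,\qquad(p,1,1,1)\text{ with }1\leq p\leq6,\\
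      (3,3,3)\cup(p)\text{ with }1\leq p\leq4.
    \end{gather*}
  \item If $\lambda_1>\binom\ell2$, then $\mom{S_\lambda}>0$.
    For hooks, the converse holds.
  \end{enumerate}
\end{theorem}

We begin with three observations.
First, $\cS$ is closed under lengthening the first row, since $(1)\in\cS$.
Second, if $\lambda$ dominates a partition $\pi$ with distinct parts, then $\lambda\in\cS$, because $s_\lambda$ occurs in the summand $h_\pi$ of $H[H-1]$.
This dominance argument is used for hooks in \cite{NPPS}, where it is credited to D.~Prasad.
Third, by deleting even parts and the pairs of Lemma~\ref{lem:small}(2) from the \emph{tail} $(\lambda_2,\dotsc,\lambda_\ell)$, we can bring the tail into one of the forms
\begin{equation}
  \label{eq:tails}
  (q)\text{ with }q\geq7,\qquad(5^a),\qquad(3^a,1^b).
\end{equation}
In the first form $\delta=0$, so $\lambda\in\cS$.

\begin{proof}[Proof of (1)]
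  For $\lambda_1\leq4$, the list agrees with \eqref{eq:four-columns}.
  The partitions $(5,1^3)$ and $(6,1^3)$ are not in $\cS$ by Corollary~\ref{cor:distinct}, as $D(5)=3$.
  Let $\lambda$ be any other partition with $\lambda_1\geq5$ and $\ell\leq4$.
  Deleting parts from its tail cannot produce these two exceptions, so we may assume that the tail is $(5^a)$ or $(3^a,1^b)$.

  For the tail $(5^a)$ with $1\leq a\leq3$, it is enough to show that $(5^{a+1})\in\cS$.
  Now $(5^2)$ dominates $(4,3,2,1)$, and $(5^3)$ dominates $(5,4,3,2,1)$.
  Also $s_{5555/42}=s_{5531}$, where $(4,2)\in\cS(\{3\})$ and $(5,5,3,1)\in\cE$.
  For the tail $(3^a,1^b)$ with $a,b\leq2$, we have $(4,3^a,1^b)\in\cS$ by \eqref{eq:four-columns}.
  For the tail $(3^3)$, use $(5,3,3,3)=(5,3)\cup(3,3)$.
  For the tail $(1^3)$, note that $(7,1,1,1)$ dominates $(4,3,2,1)$.
\end{proof}

\begin{proof}[Proof of (2)]
  The converse for hooks is Corollary~\ref{cor:distinct}, since $\ell$ distinct non-negative integers have sum at least $\binom\ell2$.

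  Suppose that $\lambda_1>\binom\ell2$.
  Deleting parts from the tail preserves this inequality, and no partition listed in (1) satisfies it.
  So we may assume that $\ell\geq5$, and that the tail is $(3^a,1^b)$ or $(5^{\ell-1})$.
  In the former case, put $g=0$ if $b\geq2$, and $g=1$ if $b\leq1$.
  In the latter case, put $g=2$.
  Then $|\lambda|-\binom{\ell+1}2$ is at least $0$, $2(\ell-2)$ and $4(\ell-1)$ respectively.
  In each case $|\lambda|\geq\binom{\ell+g+1}2$.
  So $|\lambda|$ has a partition into distinct parts of the form
  \[
    \pi=(\pi_1,\ell+g-1,\dotsc,2,1).
  \]
  To see that $\lambda$ dominates $\pi$, we must check that, for $1\leq j<\ell$, the last $j$ parts of $\lambda$ have sum at most $\binom{j+g+1}2$.
  For $g=0$, this holds because the $j$th part from the end is at most $j$.
  For $g=1,2$, the sum is at most $(2g+1)j$, and
  \[
    \binom{j+g+1}2-(2g+1)j=\frac{(j-g)(j-g-1)}2\geq0.\qedhere
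  \]
\end{proof}

\subsection{Relation to Plethysm Coefficients}
When the bound of Corollary~\ref{cor:distinct} is attained with as few boxes as possible, the two inequalities of Lemma~\ref{lem:column} become equalities.

\begin{theorem}
  \label{thm:plethysm}
  Let $m\geq2$ and $n\geq1$, and let $\sigma$ be a partition of $mn$ with at most $k$ parts.
  Put
  \[
    a=\binom{k+m-1}{k+1},\quad L=n+\binom{k+m-1}k,\quad\lambda=\sigma+(a^k)+(1^L).
  \]
  Then $\mom{S_\lambda}=(s_\sigma,e_n[h_m])$.
\end{theorem}
\begin{proof}
  The partition $\rho=\sigma+(a^k)$ has $k\leq L$ parts, so coefficients of $s_\rho$ may be computed in $k$ variables.
  There are $L-n$ monomials of degree less than $m$ in $x_1,\dotsc,x_k$, and their product is $(x_1\dotsm x_k)^a$.
  A product of $L$ distinct monomials therefore has degree at least $ka+mn=|\rho|$.
  Equality holds precisely when all monomials of degree less than $m$ are used, together with $n$ of degree $m$.
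  So, in $k$ variables,
  \[
    e_L[H]=(x_1\dotsm x_k)^a\,e_n[h_m]+\text{terms of degree greater than }|\rho|.
  \]
  Since $H[H-1]$ has constant term $1$, both bounds in Lemma~\ref{lem:column}, with $F=H-1$ and $G=H$, equal $(s_\sigma,e_n[h_m])$.
\end{proof}

\begin{corollary}
  Deciding whether $\mom{S_\lambda}>0$ is $\mathrm{NP}$-hard, and computing $\mom{S_\lambda}$ is $\#\mathrm P$-hard, even when $\lambda$ is given in unary.
\end{corollary}
\begin{proof}
  Fischer and Ikenmeyer \cite[Theorems~3.1 and~3.2]{FI} proved that, for unary input, deciding the positivity of $(s_\sigma,e_n[h_3])$ is NP-hard, and computing it is $\#\mathrm P$-hard.
  Apply Theorem~\ref{thm:plethysm} with $m=3$, and with $k$ the number of parts of $\sigma$.
  Then $|\lambda|=O(n^2)$, so the reduction takes polynomial time.
\end{proof}

\end{document}
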